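\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\title[Heisenberg smooth operators: a short proof]{Heisenberg smooth operators
and C$^*$-algebra-valued symbols: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{df}{Definition}
\newcommand{\rn}{{\mathbb R}^{n}}
\newcommand{\rtn}{{\mathbb R}^{2n}}
\newcommand{\bC}{{\mathcal B}^C(\rtn)}
\newcommand{\bcn}{{\mathcal B}^C(\rn)}
\newcommand{\ben}{{\mathcal B}^*(E_n)}
\newcommand{\sC}{{\mathcal S}^C(\rn)}
\newcommand{\sn}{{\mathcal S}(\rn)}
\newcommand{\h}{{\mathcal H}}
\newcommand{\one}{{\mathbf 1}}
\begin{document}

\begin{abstract}
Let $C$ be a separable unital C$^*$-algebra. The mapping $O:a\mapsto a(x,D)$
takes smooth $C$-valued symbols with bounded derivatives to Heisenberg smooth
operators on a Hilbert $C$-module. Melo and Merklen proved that $O$ has a left
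inverse $S$, and that $S$ is injective when $C$ is commutative. We deduce both
assertions from one identity, which is proven by Fourier inversion and
integration by parts. The symbol is read off from the action of the operator
and its conjugates on the single function $\prod_j(1+ix_j)^{-1}$.
Commutativity is never used, so Cordes' characterization of the Heisenberg
smooth operators holds for noncommutative $C$ as well.
\end{abstract}
\maketitle

\section{Introduction}

Fix a separable unital C$^*$-algebra $C$. We write $\sC$ for the Schwartz space
of $C$-valued functions on $\rn$, and $\sn$ for the scalar one. The Hilbert
$C$-module $E_n$ (see \cite{L}) is the completion of $\sC$ with respect to
\[
\langle u,v\rangle=\int u(x)^*v(x)\,dx,\qquad
\|u\|_2=\|\langle u,u\rangle\|^{1/2},
\]
and $\ben$ is its algebra of adjointable operators. The translations
$T_zu(x)=u(x-z)$ and the modulations $M_\zeta u(x)=e^{i\zeta\cdot x}u(x)$ are
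unitaries of $E_n$. For $A\in\ben$ we put
\[
A_{z,\zeta}=T_{-z}M_{-\zeta}AM_\zeta T_z,\qquad (z,\zeta)\in\rtn .
\]

\begin{df}
The set $\h$ of {\em Heisenberg smooth} operators consists of those $A\in\ben$
such that $A_{z,\zeta}$ is a $C^\infty$ function of $(z,\zeta)$ in the operator
norm.
\end{df}

Let $\bC$ be the space of smooth functions $a:\rtn\to C$ with bounded
derivatives of all orders $\geq0$. Such a symbol acts on $\sC$ by
\begin{equation}\label{op}
(a(x,D)u)(x)=(2\pi)^{-n/2}\int e^{ix\cdot\xi}a(x,\xi)\hat u(\xi)\,d\xi,
\end{equation}
where $\hat u(\xi)=(2\pi)^{-n/2}\int e^{-iy\cdot\xi}u(y)\,dy$. By Merklen's
version \cite{M} of the Calder\'on--Vaillancourt theorem, $a(x,D)$ extends to
an operator $O(a)\in\ben$, and
\begin{equation}\label{cv}
\|O(a)\|\leq c_n\max_{\alpha,\beta\leq\one}\ \sup_{x,\xi}
\|\partial_x^\alpha\partial_\xi^\beta a(x,\xi)\|,\qquad \one=(1,\dots,1).
\end{equation}
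Since
\begin{equation}\label{cov}
O(a)_{z,\zeta}=O\bigl(a(\,\cdot+z,\,\cdot+\zeta)\bigr),
\end{equation}
Taylor's formula and \eqref{cv} show that $O$ maps $\bC$ into $\h$. As in
\cite{MM2}, this is the setting of the problem. We use \eqref{cv} only to know
that the mapping $O:\bC\to\h$ exists.

In Sections~\ref{s2} and~\ref{s3} we prove the following.

\begin{thm}\label{t}
For every separable unital C$^*$-algebra $C$, commutative or not, there is an
injective linear mapping $S:\h\to\bC$ with $S(O(a))=a$ for all $a\in\bC$.
\end{thm}

From $SOS=S$ and the injectivity of $S$ we see that $OS$ is also the identity.
Thus:

\begin{cor}\label{c}
The mapping $O:\bC\to\h$ is a bijection.
\end{cor}

For $C={\mathbb C}$ this is Cordes' theorem \cite{C}, \cite[Chapter 8]{book}, a
close relative of Beals' commutator criterion \cite{B}. The main theorem of Melo
and Merklen \cite[Theorem~1]{MM2} is Theorem~\ref{t} with injectivity asserted
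only for commutative $C$. They construct their left inverse on the tensor product
module $E_{2n}$, using an integral identity of Cordes and an approximation
argument. For injectivity, they localize at the points of the spectrum of $C$ and
approximate by operators of finite rank. (By Corollary~\ref{c}, their left inverse
is the same mapping as ours.) They later treated matrix algebras over commutative
algebras \cite{MM3}. For arbitrary unital $C$, Cabral and Melo \cite{CM} proved
injectivity on a certain commutant inside $\h$. To our knowledge, injectivity on
all of $\h$ has not been proven before for general $C$. In the scalar case there
are also proofs by Cornean, Helffer and Purice \cite{CHP}, who sum a regularized
Gabor expansion of the kernel, and by Fulsche and van Luijk \cite{FL}, who use
modulation spaces of functions and of operators.

The idea of our proof is as follows. Formally, the symbol of $A$ is
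$(A_{x,\xi}1)(0)$, but the constant function $1$ is not in $E_n$. Replacing $1$ by
a window $g$ is a classical remedy, found in the approach of Beals and Ueberberg
\cite{B,U} (see also \cite{AP}). With a Schwartz window it yields a double
symbol, which must then be reduced by an oscillatory integral. We take for $g$
the {\em reciprocal of a polynomial}. The window is then removed exactly by a
differential operator in $\xi$: in one dimension,
\[
(1+\partial_\xi)\,\frac{e^{i\xi y}}{1+iy}=e^{i\xi y}.
\]
This allows us to check directly that $A$ is given by \eqref{op} with $a=SA$,
which yields both halves of Theorem~\ref{t} at once. No tensor products, traces,
frames, distribution kernels or oscillatory integrals are needed, and the scalar
theorem is not assumed. The use of fundamental solutions of $1\pm\partial$ in this
problem goes back to Cordes. Lemma~\ref{sob} is a form of the Sobolev embedding,
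which plays a similar role in \cite[Section 2]{CM}. Section~\ref{s4} contains an
application to Rieffel's conjecture.

Separability is assumed only in order to quote \cite{M}. Every vector-valued
integral below has a continuous and absolutely integrable integrand.

\section{Construction of $S$}\label{s2}

We begin with three elementary remarks. First, $T_z$ and $M_\zeta$ commute up to a
scalar, so
\begin{equation}\label{group}
(A_{x,\xi})_{z,\zeta}=A_{x+z,\xi+\zeta}.
\end{equation}
Hence, if $A\in\h$, then $A_{x,\xi}\in\h$, and each derivative of
$(x,\xi)\mapsto A_{x,\xi}$ has constant norm.

Second, identifying a scalar function $f$ with $f1_C$ embeds $L^2(\rn)$
isometrically in $E_n$, and
\begin{equation}\label{dense}
\text{the products $fc$, with $f\in\sn$ and $c\in C$, span a dense subspace of
$E_n$.}
\end{equation}
Indeed, $\|u\|_2^2\leq\int\|u(x)\|^2dx$ for $u\in\sC$. So we may first cut $u$ off
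to compact support and then approximate it by a finite sum
$\sum_k\phi_k\,u(x_k)$, where $(\phi_k)$ is a fine smooth partition of unity and
$x_k\in\operatorname{supp}\phi_k$.

Third, we say that $u\in E_n$ {\em is a bounded continuous function} if there is a
bounded continuous $F:\rn\to C$ such that
\[
\langle h,u\rangle=\int\overline{h(x)}F(x)\,dx\qquad\text{for all }h\in\sn .
\]
Then $u$ determines $F$, and $F$ determines $u$ by \eqref{dense}. We write
$u(x)=F(x)$, which has the usual meaning if $u\in\sC$. Moving the unitaries onto
$h$ shows that the rules $(T_zu)(x)=u(x-z)$ and
$(M_\zeta u)(x)=e^{i\zeta\cdot x}u(x)$ remain valid.

Now let $W$ be the Sobolev space of scalar functions whose derivatives of order
$\leq n$ lie in $L^2(\rn)$, and set
\[
P=\prod_{j=1}^n(1+\partial_j)=\sum_{\alpha\leq\one}\partial^\alpha,\qquad
P^t=\prod_{j=1}^n(1-\partial_j).
\]
Let $\gamma\in L^2(\rn)$ be equal to $e^{x_1+\dots+x_n}$ on $(-\infty,0]^n$ and to
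$0$ elsewhere, so that $P^t\gamma=\delta$.

\begin{lem}\label{sob}
If $A\in\h$ and $f\in W$, then $Af$ is a bounded continuous function, and
\begin{equation}\label{value}
(Af)(0)=\sum_{\alpha+\beta\leq\one}
\bigl\langle\gamma,\,(\partial_z^\alpha A_{z,0})|_{z=0}\,\partial^\beta f
\bigr\rangle .
\end{equation}
In particular, $f\mapsto(Af)(0)$ is a bounded linear mapping from $W$ to $C$.
\end{lem}

\begin{proof}
Both $z\mapsto A_{z,0}$ and $z\mapsto T_{-z}f\in L^2(\rn)$ have bounded continuous
derivatives up to order $n$. Hence so does
\[
k(z)=\langle T_z\gamma,Af\rangle=\langle\gamma,A_{z,0}T_{-z}f\rangle .
\]
For $h\in\sn$ we have $h=\gamma*P^th=\int(P^th)(z)\,T_z\gamma\,dz$, the integral
converging in $L^2(\rn)$. Integrating by parts, we get
\[
\langle h,Af\rangle=\int\overline{(P^th)(z)}\,k(z)\,dz
=\int\overline{h(z)}\,(Pk)(z)\,dz .
\]
Thus $Af$ is the function $Pk$, and \eqref{value} is Leibniz' rule for $(Pk)(0)$.
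\end{proof}

The function
\[
g(y)=\prod_{j=1}^n(1+iy_j)^{-1}
\]
belongs to $W$. For $A\in\h$ we may therefore define
\begin{equation}\label{defs}
b(x,\xi)=(A_{x,\xi}\,g)(0),\qquad SA=P_\xi\,b,
\end{equation}
where $P_\xi$ is $P$ acting in the variable $\xi$. By \eqref{value} and
\eqref{group},
\[
b(x,\xi)=\sum_{\alpha+\beta\leq\one}
\bigl\langle\gamma,\,(\partial_x^\alpha A_{x,\xi})\,\partial^\beta g\bigr\rangle .
\]
The sum is finite, the vectors $\gamma$ and $\partial^\beta g$ are fixed, and all
derivatives of $A_{x,\xi}$ are bounded. So $b\in\bC$, and $S$ is a linear mapping
from $\h$ to $\bC$.

\section{Inverse for $O$}\label{s3}

\begin{lem}\label{rep}
For all $A\in\h$, $f\in\sn$ and $x\in\rn$,
\begin{equation}\label{main}
(Af)(x)=(2\pi)^{-n/2}\int e^{ix\cdot\xi}\,(SA)(x,\xi)\,\hat f(\xi)\,d\xi .
\end{equation}
\end{lem}

\begin{proof}
The Schwartz function $f/g=\prod_j(1+iy_j)\,f$ has Fourier transform $P^t\hat f$.
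Its inversion formula, multiplied by $g$, reads
\begin{equation}\label{inv}
f=(2\pi)^{-n/2}\int(P^t\hat f)(\xi)\,M_\xi g\,d\xi .
\end{equation}
This integral converges in $W$, because $\xi\mapsto M_\xi g\in W$ is continuous
and its norm is at most a constant times $(1+|\xi|)^n$. By Lemma~\ref{sob}, we may
apply $w\mapsto(A_{x,0}w)(0)$ to \eqref{inv} under the integral sign. By
\eqref{group},
\[
(A_{x,0}M_\xi g)(0)=(M_\xi A_{x,\xi}\,g)(0)=b(x,\xi).
\]
Integrating by parts, we obtain
\[
(2\pi)^{n/2}(A_{x,0}f)(0)=\int b(x,\xi)\,(P^t\hat f)(\xi)\,d\xi
=\int(SA)(x,\xi)\,\hat f(\xi)\,d\xi .
\]
Now replace $f$ by $T_{-x}f$, whose Fourier transform is
$e^{ix\cdot\xi}\hat f(\xi)$. Since
$(A_{x,0}T_{-x}f)(0)=(T_{-x}Af)(0)=(Af)(x)$, this gives \eqref{main}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t}]
Let $A=O(a)$ and fix $x$. By \eqref{op} and \eqref{main}, the bounded continuous
function $\xi\mapsto e^{ix\cdot\xi}(SA-a)(x,\xi)$ has integral zero against every
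element of $\sn$. Hence $SA=a$.

Next let $A\in\h$ satisfy $SA=0$. By \eqref{main}, $Af=0$ for every $f\in\sn$.
Adjointable operators are $C$-linear, so $A(fc)=(Af)c=0$ for all $c\in C$. By
\eqref{dense}, $A=0$.
\end{proof}

\section{Rieffel's Conjecture}\label{s4}

Let $J$ be a real skew-symmetric $n\times n$ matrix. For $F\in\bcn$ and scalar
$G\in\sn$, let $L_F$ and $R_G$ be the operators with symbols $F(x+J\xi)$ and
$G(x-J\xi)$. Rieffel \cite[Chapter 4]{R} conjectured that the $L_F$ are the only
Heisenberg smooth operators commuting with the right multiplications of his
deformed product, among which are the $R_G$. This was proven in \cite{MM1} for
$C={\mathbb C}$, in \cite{MM2} for commutative $C$, and in \cite{CM} for all
unital $C$. Merklen \cite[Theorem 3.5]{M} showed that bijectivity of $O$ implies
the conjecture, even with smoothness required only for translations.
Corollary~\ref{c} makes her route available without commutativity, and we include
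the deduction.

\begin{thm}
Let $A\in\ben$. If $z\mapsto A_{z,0}$ is smooth and $AR_G=R_GA$ for all $G\in\sn$,
then there is an $F\in\bcn$ with $A=L_F$.
\end{thm}

\begin{proof}
Put $U_\eta=M_\eta T_{-J\eta}$. Fourier inversion for $G$ gives
\[
R_Gu=(2\pi)^{-n/2}\int\hat G(\eta)\,U_\eta u\,d\eta
\]
for $u\in\sC$, and by continuity for $u\in E_n$. The bounded continuous function
$\eta\mapsto(AU_\eta-U_\eta A)u$ therefore has integral zero against every
$\hat G$, and so vanishes. That is, $A_{-J\eta,\eta}=A$ for all $\eta$. By
\eqref{group}, $A_{z,\zeta}=A_{z+J\zeta,0}$, which is smooth in $(z,\zeta)$. By
Corollary~\ref{c} and \eqref{cov}, $A=O(a)$ for a symbol satisfying
$a(x-J\eta,\xi+\eta)=a(x,\xi)$. The choice $\eta=-\xi$ gives $A=L_F$ with
$F=a(\,\cdot\,,0)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} {\sc H. Abels \& C. Pfeuffer}, {\em Characterization of non-smooth
pseudodifferential operators}, arXiv:1512.01127.

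\bibitem{B} {\sc R. Beals}, {\em Characterization of pseudodifferential operators
and applications}, Duke Math. J. {\bf 44} (1977), 45--57; correction, {\bf 46}
(1979), 215.

\bibitem{CM} {\sc R. A. H. M. Cabral \& S. T. Melo}, {\em On Rieffel's conjecture
characterizing a deformed algebra as Heisenberg smooth operators},
arXiv:2302.10990.

\bibitem{C} {\sc H. O. Cordes}, {\em On pseudodifferential operators and
smoothness of special Lie-group representations}, Manuscripta Math. {\bf 28}
(1979), 51--69.

\bibitem{book} {\sc H. O. Cordes}, The Technique of Pseudodifferential Operators,
London Math. Soc. Lecture Note Ser. {\bf 202}, Cambridge University Press, 1995.

\bibitem{CHP} {\sc H. D. Cornean, B. Helffer \& R. Purice}, {\em A Beals criterion
for magnetic pseudo-differential operators proved with magnetic Gabor frames},
Comm. Partial Differential Equations {\bf 43} (2018), 1196--1204.

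\bibitem{FL} {\sc R. Fulsche \& L. van Luijk}, {\em Heisenberg-smooth operators
from the phase space perspective}, arXiv:2410.00458.

\bibitem{L} {\sc E. C. Lance}, Hilbert C$^*$-Modules: A Toolkit for Operator
Algebraists, London Math. Soc. Lecture Note Ser. {\bf 210}, Cambridge University
Press, 1995.

\bibitem{MM1} {\sc S. T. Melo \& M. I. Merklen}, {\em On a conjectured
noncommutative Beals-Cordes-type characterization}, Proc. Amer. Math. Soc.
{\bf 130} (2002), 1997--2000.

\bibitem{MM2} {\sc S. T. Melo \& M. I. Merklen}, {\em Pseudodifferential operators
with C$^*$-algebra-valued symbols: abstract characterizations}, Proc. Amer. Math.
Soc. {\bf 136} (2008), 219--227; arXiv:math/0610378.

\bibitem{MM3} {\sc S. T. Melo \& M. I. Merklen}, {\em Cordes characterization for
pseudodifferential operators with symbols valued on a noncommutative
C$^*$-algebra}, arXiv:0812.4023.

\bibitem{M} {\sc M. I. Merklen}, {\em Boundedness of pseudodifferential operators
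of C$^*$-algebra-valued symbol}, Proc. Roy. Soc. Edinburgh Sect. A {\bf 135}
(2005), 1279--1286.

\bibitem{R} {\sc M. A. Rieffel}, Deformation Quantization for Actions of
${\mathbb R}^d$, Mem. Amer. Math. Soc. {\bf 506}, 1993.

\bibitem{U} {\sc J. Ueberberg}, {\em Zur Spektralinvarianz von Algebren von
Pseudodifferentialoperatoren in der $L^p$-Theorie}, Manuscripta Math. {\bf 61}
(1988), 459--475.

\end{thebibliography}
\end{document}
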